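\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\wt}{\langle x\rangle^{-3/4}}

\begin{document}

\title[The infinite hanging string]{Global classical solutions with large data for the infinite hanging string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an infinitely long inextensible string with a free lower end, hanging under constant gravity. We prove local well-posedness with positive tension for data of any size, and asymptotic stability of the vertical equilibrium. We then show that every smooth localized shape, placed high enough on the string, is up to a small error the initial position of a global classical solution. If the tangent of the shape never points straight down, this solution scatters, and so do all nearby ones. Otherwise its velocity and curvature tend to infinity. In particular, a planar loop can climb forever while its curvature grows at least like $t^{7/2}$.
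\end{abstract}

\maketitle

\section{Introduction}

A homogeneous, perfectly flexible string which cannot be stretched moves according to
\begin{equation}\label{e:string}
\eta_{tt}=(\sigma\eta_s)_s+g,\qquad |\eta_s|=1 .
\end{equation}
Here $\eta(t,s)\in\R^d$, $d\ge2$, is the position of the material point $s$, and the tension $\sigma$ is the multiplier of the constraint (cf.\ \cite{Antman}). We normalize gravity by $|g|=1$ and write $e=-g$ for the upward direction. Our string has infinite length, $s\in[0,\infty)$. Its lower end is free and its upper end is held at infinity:
\begin{equation}\label{e:bc}
\sigma(t,0)=0,\qquad \sigma/s\to1\ \text{ and }\ \eta_s\to e\quad\text{as }s\to\infty .
\end{equation}
The initial conditions are
\begin{equation}\label{e:ic}
\eta(0,s)=\alpha(s),\qquad \eta_t(0,s)=\beta(s),
\end{equation}
where $|\alpha_s|=1$ and $\alpha_s\cdot\beta_s=0$. The vertical equilibrium is $\eta=se$, $\sigma=s$.

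The basic question about \eqref{e:string} is whether a motion can be continued for all times in a class in which it is determined by its data. \c Seng\"ul and Vorotnikov \cite{SV} obtained global solutions with non-negative tension for finite strings and arbitrary data. These are generalized Young measures, and uniqueness is left open there. The theory of classical solutions, on the other hand, is local in time. It is due to Preston \cite{Preston} for the whip without gravity, and to Iguchi and Takayama for the finite hanging string \cite{IT1,IT2} and the closed string \cite{IT3}. Special global motions, such as the rotating states of Kolodner \cite{Kolodner}, have long been known. The computations of Thess, Zikanov and Nepomnyashchy \cite{TZN} indicate that a loop may collapse in finite time, so one should not expect global regularity for all data.

The infinite hanging string was the subject of the first existence theorem for \eqref{e:string}. Reeken \cite{R1,R2} solved it for a short time, for very smooth data close to the equilibrium, by the Nash--Moser method. As is pointed out in \cite{IT3}, he had to replace the constant gravity by a field which grows at infinity. We are not aware of an earlier result giving an open set of data with global classical solutions, for any of the usual boundary conditions.

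We prove the following for \eqref{e:string}--\eqref{e:ic}, with constant gravity.
\begin{itemize}
\item[a)] The problem is locally well-posed for data of any size, and the tension is always positive for $s>0$ (Theorem \ref{t:local}).
\item[b)] Small data give global solutions which scatter to linear waves. The set of all data which scatter is open (Theorem \ref{t:open}).
\item[c)] Let $\Theta$ be any smooth field of unit vectors, equal to $e$ outside $(0,1)$. For every large height $h$ there is a global solution with $\alpha_s(s)=\Theta(s-h)+O(h^{-1/5})$. If $\Theta$ omits the value $-e$, the solution scatters and is stable. If $\Theta$ takes this value, the velocity and the curvature tend to infinity (Theorem \ref{t:main}).
\end{itemize}
Statement c) is the main result. Its data are far from the equilibrium in every sense compatible with scaling: they may have overhangs, loops and knots, and any total curvature.

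The proofs of a) and b) rest on the fact that the tangent $\eta_s$ solves a radial wave equation in $\R^{1+4}$, in which the free end is an interior point. A similar identification of weighted spaces with radial functions on a disc is due to Takayama \cite{Takayama}. Combining radial decay with local energy decay is a known technique \cite{KSS,HWY}.

For c) we use that, in characteristic coordinates, a thin wave of any amplitude obeys a linear ordinary differential equation to leading order. This yields an expansion in powers of $1/t$, in the spirit of Friedlander \cite{Friedlander}. For small waves, propagation along characteristics with a power law for the amplitude was found by Schagerl and Berger \cite{SB}. We correct the expansion by solving backwards from infinity, as in Merle \cite{Merle}. Large global solutions built from short pulses or one-directional waves are known for local wave equations, see \cite{Christodoulou,MPY,WW}. The difficulty here is that the tension transmits a disturbance instantly along the whole string. In the usual energy identity for the linearized problem, the variation of the tension is multiplied by the angular velocity of the pulse, which is very large. The key step, Proposition \ref{p:linear}, is a modified energy in which all such terms cancel. It uses a change of unknown of the type introduced by Alinhac \cite{Alinhac}.

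Section 2 contains the four-dimensional formulation, the bounds for the tension and the local theory. Section 3 is devoted to scattering. In Sections 4.1--4.3 we construct an approximate solution carrying a given pulse, and in Section 4.4 we prove the uniform bound for the problem linearized around it. The main theorem is proved in Section 5.1. Section 5.2 gives examples and lists what remains open.

\section{Preliminaries}

\subsection{Conventions}

We fix an integer $k\ge4$. The component of $v\in\R^d$ orthogonal to $e$ is $v^\perp$. Unless the measure $ds$ on $(0,\infty)$ is indicated, norms refer to $\R^4$, with $r=|x|$ and $\langle x\rangle=(1+r^2)^{1/2}$. We write $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, and $\dot H^1=\{f\in L^4:\nabla f\in L^2\}$. The space $\HH^j$ consists of the radial pairs $(w,w_t)$ with $w\in\dot H^1$ and $\|\partial w\|_{H^j}<\infty$. We also set
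\[
|b|_j=\|b\|_\infty+\|\nabla b\|_{H^j},\qquad
I(f)=\frac12\int_0^\infty|f|\,r\,dr,\qquad
W[u]=\|\wt\partial u\|_{H^{k-1}} .
\]
We use freely that $\|f\|_\infty\lesssim\|\nabla f\|_{H^2}$ on $\dot H^1$, and that $H^i\cdot H^j\subset L^2$ for $i,j\ge0$, $i+j\ge3$. For radial $f\in\dot H^1$, the inequalities of Hardy and Strauss \cite{Strauss} read
\begin{equation}\label{e:radial}
\|f/r\|_2+\|rf\|_\infty\lesssim\|\nabla f\|_2,\qquad \|r^{3/2}f\|_\infty\lesssim\|f\|_{H^1}.
\end{equation}
They imply, for radial $u$ and for $f_1,f_2$ with radial moduli,
\begin{gather}
\big\||\nabla^i\partial u|\,|\nabla^j\partial u|\big\|_2\lesssim W[u]^2\qquad(i+j\le k-1),\label{e:prod}\\
I(|f_1||f_2|)\lesssim\|\wt f_1\|_{H^1}\|\wt f_2\|_{H^1}.\label{e:I}
\end{gather}
Indeed, \eqref{e:prod} is the Sobolev product rule on $r\le1$. On $r\ge1$ one applies the second inequality in \eqref{e:radial} to $\wt|\nabla^i\partial u|$, where $i\le j$. Estimate \eqref{e:I} follows from Hardy's inequality on $r\le1$ and from $r^{-2}\le r^{-3/2}$ on $r\ge1$.

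\subsection{Passing to four dimensions}

We regard functions of $s$ as radial functions on $\R^4$ through $s=r^2/4$. Then
\[
(sf)_{ss}=\Delta f,\qquad s|f_s|^2=|\nabla f|^2,\qquad \int f\,dx=16\pi^2\int_0^\infty f\,s\,ds .
\]
The tension satisfies $\sigma_{ss}-|\eta_{ss}|^2\sigma+|\eta_{st}|^2=0$, see \cite[Section 2.4]{SV}. Hence $u=\eta_s$ and $a=\sigma/s$ solve
\begin{subequations}\label{e:sys}
\begin{align}
&u_{tt}=\Delta(au)=a\Delta u+2\nabla a\cdot\nabla u+(\Delta a)u,\label{e:u}\\
&-\Delta a+|\nabla u|^2a=|u_t|^2 .\label{e:a}
\end{align}
\end{subequations}

\begin{defn}
A \emph{regular solution} is a solution of \eqref{e:sys} such that $|u|=1$, $a-1\in\dot H^1$, and $(u-e,u_t)$ is continuous in time with values in $\HH^k$. Data $(\alpha_s,\beta_s)$ are \emph{admissible} if $(\alpha_s-e,\beta_s)\in\HH^k$, $|\alpha_s|=1$ and $\alpha_s\cdot\beta_s=0$.
\end{defn}

Given a regular solution, we recover $\eta$ from $\eta_s=u$, from \eqref{e:ic} at $s=0$, and from $\eta_{tt}(t,0)=a(t,0)u(t,0)-e$. Then $\eta\in C^2$, and $(\eta,sa)$ solves \eqref{e:string}--\eqref{e:ic} classically.

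\subsection{Bounds for the tension}

\begin{lem}\label{l:ell}
Let $j\ge3$, and let $V\ge0$ and $f$ be radial functions in $L^1\cap H^j$. The equation $(-\Delta+V)b=f$ has a unique solution $b\in\dot H^1$, and
\[
\|b\|_\infty\le I(f),\qquad |b|_{j+1}\lesssim(1+\|V\|_{H^j})^{j+1}(\|f\|_1+\|f\|_{H^j}).
\]
\end{lem}

\begin{proof}
The Lax--Milgram lemma gives $b$, with $\|\nabla b\|_2\lesssim\|f\|_{4/3}$. By the maximum principle, $|b|\le(-\Delta)^{-1}|f|$. The right-hand side is largest at the origin, where it equals $I(f)$. Finally, $\Delta b=Vb-f$ gives $|b|_{i+1}\lesssim\|f\|_{H^i}+(1+\|V\|_{H^j})|b|_i$ for $0\le i\le j$.
\end{proof}

We apply this to $b=a-1$, $V=|\nabla u|^2$, $f=|u_t|^2-|\nabla u|^2$, without assuming $|u|=1$. It shows that \eqref{e:a} determines $a$. Differences and derivatives of $a$ solve equations of the same form. So for $j\ge3$ the map $(u-e,u_t)\mapsto a$ is smooth from $\HH^j$ to the norm $|\cdot|_{j+1}$, and is Lipschitz on bounded sets.

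\begin{lem}\label{l:tension}
Let $\|\partial u\|_{H^{k-1}}\le K$ and $W=W[u]$. Then
\begin{gather}
a\ge\exp(-I(|\nabla u|^2)),\label{e:pos}\\
\|a-1\|_\infty+\|\nabla a\|_\infty+\|\nabla^2a\|_{H^{k-1}}\le C(K)W^2,\label{e:aW}\\
\|\Delta a\|_{H^k}\le C(K)\|\partial u\|_{H^k},\label{e:atop}\\
\|a_t\|_\infty\le C(K)W\big(W+\|\wt u_{tt}\|_{H^1}\big).\label{e:at}
\end{gather}
\end{lem}

\begin{proof}
Let $\psi=(-\Delta)^{-1}|\nabla u|^2$. Then $\Delta\exp(-\psi)\ge|\nabla u|^2\exp(-\psi)$, so $a\ge\exp(-\psi)$ by comparison. This is \eqref{e:pos}; analogous bounds for finite strings appear in \cite{Preston,IT1}. The bound for $a-1$ follows from Lemma \ref{l:ell} and \eqref{e:I}. We have $\Delta a=a|\nabla u|^2-|u_t|^2$ and $|a|_k\le C(K)$. Thus \eqref{e:prod} gives the bound for $\nabla^2a$, and Moser's inequality gives \eqref{e:atop}. Next,
\[
|\nabla a|\le r^{-3}\int_0^r|\Delta a|\rho^3\,d\rho\le\|\Delta a\|_\infty+2I(\Delta a)\le C(K)W^2 .
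\]
For \eqref{e:at}, apply Lemma \ref{l:ell} and \eqref{e:I} to
$(-\Delta+|\nabla u|^2)a_t=2u_t\cdot u_{tt}-2a\nabla u\cdot\nabla u_t$.
\end{proof}

\subsection{Local theory}

\begin{thm}\label{t:local}
Admissible data generate a unique regular solution, on a time interval which depends only on their norm in $\HH^k$. Its tension satisfies
\[
\sigma(t,s)\ge s\exp\Big(-\int_0^\infty s'|\eta_{ss}(t,s')|^2\,ds'\Big).
\]
On compact time intervals, solutions bounded in $\HH^k$ depend Lipschitz continuously on their data in the norm of $\HH^{k-1}$. If $(u,u_t)=(e,0)$ for large $s$ initially, then $u=e$ and $\eta_{tt}=0$ for large $s$, locally uniformly in time.
\end{thm}

\begin{proof}
Write \eqref{e:u} as $u_{tt}-a\Delta u=G$, where $G=2\nabla a\cdot\nabla u+(\Delta a)u$. By the preceding section, $G$ maps $\HH^j$ to $H^j$ and is Lipschitz on bounded sets, for $j=k-1,k$. On bounded subsets of $\HH^k$, the coefficient $a$ is bounded below and $|a|_{k+1}$ is bounded. Moreover $\|a_t\|_\infty$ is controlled by $\|u_{tt}\|_{H^1}$, which in turn is controlled by the equation. No derivative is lost, so the classical iteration
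\[
u^{n+1}_{tt}-a[u^n]\Delta u^{n+1}=G[u^n]
\]
(cf.\ \cite[Chapter I]{Sogge}) is bounded in $\HH^k$ and contracts in $\HH^{k-1}$ for a short time. The same difference estimate gives Lipschitz dependence, and uniqueness in $L^\infty_t\HH^k$. Continuity in $\HH^k$ follows from the linear theory.

By \eqref{e:sys}, the function $\rho=|u|^2-1$ solves
$\rho_{tt}=a\Delta\rho+2\nabla a\cdot\nabla\rho+2(\Delta a)\rho$
with zero data, so $|u|=1$. The bound for $\sigma$ is \eqref{e:pos}. For the last claim, $u^\perp$ solves a linear wave equation and so vanishes outside a cone. There $u=e$ by continuity, and $a-1$ is harmonic. Hence $\sigma_s=1$ and $\eta_{tt}=0$ there.
\end{proof}

\begin{lem}\label{l:energy}
Let $u$ be a regular solution with $\|\partial u\|_{H^{k-1}}\le K$, and put
\[
E=\sum_{|\gamma|\le k}\int\big(|\nabla^\gamma u_t|^2+a|\nabla\nabla^\gamma u|^2\big)\,dx .
\]
Then $E$ is comparable to $\|\partial u\|_{H^k}^2$, with constants depending on $K$, and
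\begin{equation}\label{e:energy}
|E'|+\|\Box u\|_{H^{k-1}}\le C(K)\,W[u]^2\,(1+E).
\end{equation}
\end{lem}

\begin{proof}
Comparability follows from \eqref{e:pos} and \eqref{e:aW}. The bound for $\Box u=(a-1)\Delta u+G$ follows from \eqref{e:aW}. By \eqref{e:u} and \eqref{e:at}, $\|a_t\|_\infty\le C(K)W^2$.

Apply $\nabla^\gamma$ to \eqref{e:u} and multiply by $\nabla^\gamma u_t$. By \eqref{e:aW}, every term of $\nabla^\gamma G+[\nabla^\gamma,a]\Delta u$ has $L^2$-norm at most $C(K)W^2(1+E^{1/2})$, except $u\,\nabla^\gamma\Delta a$ with $|\gamma|=k$. For this term, differentiate $u\cdot u_t=0$ and use \eqref{e:prod} to get $\|u\cdot\nabla^\gamma u_t\|_2\lesssim W^2$. Then apply \eqref{e:atop}.
\end{proof}

Since $k\ge4$ is arbitrary, \eqref{e:energy} also shows that higher regularity persists. In particular, smooth data which are trivial for large $s$ give smooth solutions.

\section{Scattering}

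\subsection{A criterion}

A \emph{free wave} is a solution of $\Box w=0$. In the variable $s$, this is the $s$-derivative of Bernoulli's linear equation for the hanging chain.

\begin{defn}
A regular solution \emph{scatters} if it exists for all $t\ge0$, is bounded in $\HH^k$, and $\|\partial(u-w^+)(t)\|_{H^{k-1}}\to0$ as $t\to\infty$ for some free wave $w^+$ in $\HH^{k-1}$.
\end{defn}

In that case $u\to e$ and $\sigma/s\to1$ uniformly. Indeed, $\|w^+\|_\infty$ and $W[w^+]$ tend to zero by a density argument, and \eqref{e:aW} applies.

We need the local energy decay estimate
$\|\wt\exp(it|\nabla|)f\|_{L^2(\R\times\R^4)}\lesssim\|f\|_2$,
see \cite{KSS} and \cite[Section 3]{HWY}. With Duhamel's formula it gives
\begin{equation}\label{e:led}
\|W[w]\|_{L^2(t_1,t_2)}\lesssim\|\partial w(t_1)\|_{H^{k-1}}+\|\Box w\|_{L^1(t_1,t_2;H^{k-1})}.
\end{equation}

\begin{prop}\label{p:crit}
\emph{(i)} For each $K$ there is $\delta(K)>0$ with the following property. Suppose that $\|\partial u(t_1)\|_{H^k}\le K$, and that the free wave $w$ with data $(u-e,u_t)(t_1)$ satisfies $\delta:=\|W[w]\|_{L^2(t_1,\infty)}\le\delta(K)$. Then $u$ scatters, and $\|W[u]\|_{L^2(t_1,\infty)}\le2\delta$.

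\emph{(ii)} A global regular solution which is bounded in $\HH^k$ scatters if and only if $W[u]\in L^2(0,\infty)$.
\end{prop}

\begin{proof}
If $u$ is global and bounded, and $W[u]\in L^2$, then $\Box u\in L^1H^{k-1}$ by \eqref{e:energy}. So $u$ scatters.

For (i), consider an interval starting at $t_1$ on which $\|\partial u\|_{H^{k-1}}\le K+1$ and $\|W[u]\|_{L^2}\le2\delta\le1$. By \eqref{e:energy} and Gr\"onwall's lemma, $\|\partial u\|_{H^k}\le C(K)$ and $\|\Box u\|_{L^1H^{k-1}}\le C(K)\delta^2$ there. The free energy estimate and \eqref{e:led}, applied to $u-e-w$, give
\[
\|\partial u\|_{H^{k-1}}\le K+C(K)\delta^2,\qquad \|W[u]\|_{L^2}\le\delta+C(K)\delta^2 .
\]
For small $\delta$ this improves the assumptions, and (i) follows by continuity.

Finally, let $u$ scatter, and apply \eqref{e:led} to $w^+$ and to $w-w^+$. We see that the number $\delta$ in (i) tends to zero as $t_1\to\infty$. So (i) applies for large $t_1$, and $W[u]\in L^2$.
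\end{proof}

\subsection{Stability}

\begin{thm}\label{t:open}
\emph{(i)} Admissible data with $\|(\alpha_s-e,\beta_s)\|_{\HH^k}=\epsilon$ small enough generate a global regular solution. It scatters, and $\sup_t\|\partial u\|_{H^k}\lesssim\epsilon$.

\emph{(ii)} The admissible data whose solutions scatter form a relatively open set in $\HH^k$.
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{p:crit}(i), \eqref{e:led} and \eqref{e:energy}.

For (ii), let $\bar u$ scatter. Consider a solution $u$ whose data are within distance $1$ of those of $\bar u$ in $\HH^k$. On any interval $[0,t]$ where
\begin{equation}\label{e:close}
\sup\|\partial(u-\bar u)\|_{H^{k-1}}+\|W[u-\bar u]\|_{L^2}\le1,
\end{equation}
estimate \eqref{e:energy} gives $\|\partial u\|_{H^k}\le K$, with $K$ depending only on $\bar u$. Choose $t_1$ so large that the free wave with the data of $\bar u$ at $t_1$ has $\delta\le\delta(K)/2$. If the data of $u$ are close enough to those of $\bar u$, then Theorem \ref{t:local} and a continuity argument show that $u$ exists on $[0,t_1]$ and that the left-hand side of \eqref{e:close} is as small as we wish. By \eqref{e:led}, Proposition \ref{p:crit}(i) applies to $u$ at time $t_1$.
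\end{proof}

\section{The approximate solution and its uniform bounds}\label{s:app}

From now on $\Theta:\R\to S^{d-1}$ is a fixed smooth map, equal to $e$ outside $(0,1)$. We will choose a large integer $N$, depending only on $k$ and $d$, and then take $t_0$ large in terms of $N$ and $\Theta$. All estimates are for $t\ge t_0$.

It matters which constants depend on $N$. The constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend \emph{only on $k$ and $d$}. Those implicit in $O(\cdot)$ may depend on $N$ and $\Theta$, but not on $t_0$; they can thus be absorbed into one power of $t$. A function is \emph{tame} if its derivatives of each order $j\ge0$ are $O(t^{C_j})$, with $C_j$ independent of $N$. It is \emph{negligible} if they are $O(t^{C_j-N})$. The number of derivatives that we use depends only on $k$.

\subsection{Characteristic coordinates}

Let $s=s(t,\xi)$ with $s_\xi>0$. A dot denotes $\partial_t$ at fixed $\xi$. For any $\eta(t,\xi)$, put $\sigma=\dot s^2$, and regard $\eta$ and $\sigma$ also as functions of $(t,s)$. The chain rule gives
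\begin{equation}\label{e:gauge}
s_\xi\big(\eta_{tt}-(\sigma\eta_s)_s+e\big)=s_\xi(\ddot\eta+e)-2\dot s\dot\eta_\xi-\ddot s\eta_\xi .
\end{equation}
The curves $\xi=\mathrm{const}$ are then the upward characteristics. We solve the system
\begin{equation}\label{e:char}
2\dot s\dot\eta_\xi=s_\xi(\ddot\eta+e)-\ddot s\eta_\xi,\qquad
2\dot s\dot s_\xi=(\ddot\eta+e)\cdot\eta_\xi-\ddot ss_\xi .
\end{equation}
It implies that $\dot s(|\eta_\xi|^2-s_\xi^2)$ is independent of $t$, so it propagates the constraint. Put
\[
p=\tfrac12(s+\eta\cdot e),\qquad z=\eta^\perp,\qquad m=\tfrac12(s-\eta\cdot e).
\]
The constraint becomes $|z_\xi|^2=4p_\xi m_\xi$, and \eqref{e:char} becomes
\begin{equation}\label{e:pzm}
\begin{aligned}
2\dot s\dot p_\xi&=(1-2\ddot m)p_\xi+\tfrac12\ddot z\cdot z_\xi,\\
2\dot s\dot z_\xi&=(p_\xi+m_\xi)\ddot z-\ddot sz_\xi,\\
2\dot s\dot m_\xi&=-(1+2\ddot p)m_\xi+\tfrac12\ddot z\cdot z_\xi .
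\end{aligned}
\end{equation}
We look for a formal solution on $-4\le\xi\le3$ of the form
\begin{gather*}
p=\tfrac14t^2+tP,\qquad z=t^{-1/2}Z,\qquad m=t^{-2}M,\\
(P,Z,M)=\sum_{j\ge0}(P_j,Z_j,M_j)(\xi)\,t^{-j},
\end{gather*}
with the boundary conditions
\begin{equation}\label{e:fbc}
Z=M=0\ \text{ at }\xi=3,\qquad P_0=0\ \text{ and }\ \dot s^2=(1-2\ddot m)s\ \text{ at }\xi=-4 .
\end{equation}
The last one expresses the tension at the top of a straight tail with acceleration $-2\ddot m\,e$. Primes denote $\xi$-derivatives of $P,Z,M$.

\begin{lem}\label{l:formal}
For any smooth $\mathbf n_0=(P_0',Z_0',M_0')$ there is a unique formal solution of \eqref{e:pzm}, \eqref{e:fbc}. Its coefficients are obtained from $\mathbf n_0$ by finitely many polynomial operations, integrations and evaluations at $\xi=-4$. Moreover,
\[
(P',Z',M')=\Big(\mathrm{Id}+\sum_{j\ge1}\Lambda_j(\xi)t^{-j}\Big)\mathbf n_0,
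\]
where $\Lambda_1,\Lambda_2,\Lambda_3$ are block lower triangular. If $|Z_0'|^2=4P_0'M_0'$, then the constraint holds formally.
\end{lem}

\begin{proof}
With $\rho=t/(2\dot s)=1+O(t^{-1})$, system \eqref{e:pzm} reads
\begin{equation}\label{e:PZM}
\begin{aligned}
t\dot P'&=\big(\rho(1-2\ddot m)-1\big)P'+\tfrac12\rho\,t^{-3/2}\ddot z\cdot Z',\\
t\dot Z'&=\rho\,t^{3/2}\ddot z\,P'+\big(\tfrac12-\rho\ddot s\big)Z'+\rho\,t^{-3/2}\ddot z\,M',\\
t\dot M'&=\tfrac12\rho\,t^{3/2}\ddot z\cdot Z'+\big(2-\rho(1+2\ddot p)\big)M' .
\end{aligned}
\end{equation}
The matrix on the right is a series $\sum_{i\ge1}\mathcal K_it^{-i}$, in which $\mathcal K_i$ is a polynomial in the $(P_j,Z_j,M_j)$ with $j<i$. Its entries above the diagonal start at $t^{-4}$, because $\ddot z$ starts at $t^{-5/2}$. Once the coefficients of order less than $j$ are known, we get $\Lambda_j$ from
\[
-j\Lambda_j=\sum_{i=1}^j\mathcal K_i\Lambda_{j-i},\qquad\Lambda_0=\mathrm{Id}.
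\]
This gives $(P_j',Z_j',M_j')$, and the conditions at $\xi=3$ give $Z_j$ and $M_j$. With $S=P+t^{-3}M$, the last condition in \eqref{e:fbc} is
\begin{equation}\label{e:S}
t^2\dot S+(S+t\dot S)^2=\dot s^2-s=-2\ddot m\,s .
\end{equation}
Its coefficient of $t^{1-j}$ expresses $jP_j(-4)$ through coefficients of lower order. Finally, $\dot s(|z_\xi|^2-4p_\xi m_\xi)$ is a series in $1/t$ which does not depend on $t$, and its constant term is $\frac12(|Z_0'|^2-4P_0'M_0')$.
\end{proof}

\subsection{Removing the reflected wave}

In general a pulse sends a reflected wave down the string; it is measured by the vectors $Z_j(-4)$. We cancel it to high order by a shallow ripple which travels behind the pulse.

Fix $\chi\in C_c^\infty(-2,0)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac32,-\frac12]$. Put $\vartheta=\Theta\cdot e$. For $\psi\in C_c^\infty((-\frac32,-\frac12);e^\perp)$, take the data
\begin{equation}\label{e:data}
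\begin{gathered}
P_0'=t_0^{-4}\,\frac{1+\vartheta}2+\chi,\qquad Z_0'=t_0^{-5/2}\,\Theta^\perp+\psi,\\
M_0'=t_0^{-1}\,\frac{1-\vartheta}2+\frac{|\psi|^2}{4(1+t_0^{-4})}.
\end{gathered}
\end{equation}
They satisfy $|Z_0'|^2=4P_0'M_0'$.

\begin{lem}\label{l:reflect}
For all large $t_0$ there is $\psi$, depending continuously on $t_0$ and tending to zero in $C^\infty$ as $t_0\to\infty$, such that $Z_j=0$ and $M_j'=0$ on $[-4,-2]\cup[1,3]$ for $0\le j\le N$.
\end{lem}

\begin{proof}
Let $\varrho(\xi)=2\int_{-4}^\xi\chi$. Since $\varrho$ is strictly increasing on $(-\frac32,-\frac12)$, there are test functions $\psi_0,\dots,\psi_N$ on this interval with $\int\varrho^j\psi_i=\delta_{ij}$. Take $\psi=\sum\omega_i\psi_i$ with $\omega_i\in e^\perp$, and let $\tau=t_0^{-1/2}$. By Lemma \ref{l:formal}, the map $(\tau,\omega)\mapsto(Z_j(-4))_{j\le N}$ is smooth near $(0,0)$.

At $(0,0)$ the formal solution is $z=m=0$, $s=(t+\varrho)^2/4$. The derivative of $z$ with respect to $\omega$ solves the second equation of \eqref{e:pzm} with these coefficients. Expand it as $\sum\tilde Z_j(\xi)(t+\varrho)^{-1/2-j}$. The equation and \eqref{e:fbc} become
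\[
\tilde Z_0'=\psi,\qquad 2j\tilde Z_j'=(j-\tfrac12)^2\varrho'\tilde Z_{j-1},\qquad\tilde Z_j(3)=0 .
\]
Since $\varrho(-4)=0$, the linearization of $Z_j(-4)$ is $\tilde Z_j(-4)=c_j\int\varrho^j\psi=c_j\omega_j$, with $c_j\ne0$. The implicit function theorem gives $\omega(\tau)$, with $\omega(0)=0$, such that $Z_j(-4)=0$ for $j\le N$.

On each of the two intervals in the statement, $Z_0'=M_0'=0$, and $Z_j$ vanishes at the outer endpoint for $j\le N$. The claim now follows from the last two equations in \eqref{e:PZM}, by induction on $j$.
\end{proof}

\subsection{Truncation}

Keep the terms with $j\le N$, and denote the resulting functions by $\hat s$, $\hat m$ and $H$, the last one replacing $\eta$. All their coefficients are bounded in $C^\infty$ uniformly in $t_0$. Put
\[
n=H_\xi,\qquad J=|n|,\qquad U=n/J .
\]
The leading parts of $n$ and $J$ are
\begin{equation}\label{e:model}
n^\circ=(tP_0'-t^{-2}M_0')e+t^{-1/2}Z_0',\qquad \JJ=|n^\circ|=tP_0'+t^{-2}M_0' .
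\end{equation}
By \eqref{e:data}, $t^{-3}\le\JJ\le4t$. Also $P_0'\le t^{-1}\JJ$, $|Z_0'|\le t^{1/2}\JJ$ and $M_0'\le t^2\JJ$. The entries of $\sum_{j=1}^N\Lambda_jt^{-j}$ are $O(t^{-1})$, and those above the diagonal are $O(t^{-4})$. Checking the entries one by one, we find
\begin{equation}\label{e:relative}
|\partial_t^j(n-n^\circ)|+|\partial_t^j(\hat s_\xi-\JJ)|=O(t^{-j-1})\,\JJ,\qquad j\ge0 .
\end{equation}
In particular $J\simeq\JJ\simeq\hat s_\xi$. By Lemma \ref{l:formal}, $J^2-\hat s_\xi^2$ is negligible, and hence so is $J-\hat s_\xi$. To make the constraint exact, we define
\[
s(t,\xi)=\hat s(t,3)-\int_\xi^3J\,d\xi',\qquad c=\dot s .
\]
Then $s-\hat s$ is negligible, $H_s=U$, and $c_\xi=\dot J$. Since $J\gtrsim t^{-3}$, the words tame and negligible mean the same in the variables $(t,\xi)$, $(t,s)$ and $(t,x)$. By \eqref{e:relative},
\begin{equation}\label{e:struct}
\begin{gathered}
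s\simeq t^2,\qquad c\simeq t,\qquad|\dot c|+t|\ddot c|\lesssim1,\qquad J\lesssim t,\\
|\partial_t^jn|+|\partial_t^jJ|+J|\partial_t^jU|\lesssim t^{-j}J\qquad(j\le3,\ \xi\text{ fixed}).
\end{gathered}
\end{equation}
By \eqref{e:gauge}, the residual $H_{tt}-(c^2H_s)_s+e$ is negligible.

We now extend the solution to all $s\ge0$. By Lemma \ref{l:reflect}, $H=se$ for $1\le\xi\le3$, and $H=(s+\ell(t))e$ for $-4\le\xi\le-2$, where $\ell+2\hat m$ is negligible. We extend $H$ upwards and downwards by these formulas.

On the two intervals the residual equals $(1-(c^2)_s)e$ and $(1+\ddot\ell-(c^2)_s)e$, respectively. Let $\ell_+(t)=(c^2-s)|_{\xi=3}$; by the first identity in \eqref{e:S}, $|\ell_+|+t|\dot\ell_+|=O(1)$. It follows that $c^2-s-\ell_+$ is negligible on $[1,3]$. By \eqref{e:fbc}, $c^2-(1+\ddot\ell)s$ is negligible on $[-4,-2]$. We call the region $-3\le\xi\le2$ the \emph{layer}, and define
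\[
\Sigma=\begin{cases}
s+\ell_+&\text{above }\xi=3,\\
c^2&\text{in the layer},\\
(1+\ddot\ell)s&\text{below }\xi=-4,
\end{cases}
\]
using a fixed partition of unity in $\xi$ in between. Set $A=\Sigma/s$.

\begin{prop}\label{p:app}
The functions $U$, $A$ are tame, $|U|=1$, and $U=e$ outside the layer and near its edges. The residual
\[
R=H_{tt}-(\Sigma U)_s+e
\]
is negligible and supported in $-4\le\xi\le3$. Moreover,
\begin{equation}\label{e:A}
A=1+O(t^{-2}),\qquad|\partial A|\lesssim t^{-1},\qquad|A|_{k+1}\le t^C .
\end{equation}
In the layer, the vector $B=(2c\dot n+\dot cn)/J$ satisfies
\begin{equation}\label{e:B}
2c\dot U=B-(B\cdot U)U,\qquad|B|+t|\dot B|\lesssim1,\qquad|B_\xi|+t|\dot B_\xi|\lesssim t^{-2}J .
\end{equation}
\end{prop}

\begin{proof}
Only \eqref{e:A} and \eqref{e:B} remain to be checked. For $-4\le\xi\le3$ we have $c^2-s=O(1)$, and by \eqref{e:struct}
\[
|(c^2)_s|=2c|\dot J|/J\lesssim1,\qquad|(c^2)_t|=|2c\dot c-c\,(c^2)_s|\lesssim t .
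\]
Since $r\simeq t$ there, this gives \eqref{e:A} in that region. Elsewhere $A$ is explicit.

The first two claims in \eqref{e:B} follow from $n=JU$ and \eqref{e:struct}. By \eqref{e:gauge}, $B=\ddot H+e-R$. So $B_\xi=\ddot n-R_\xi$, which gives the third claim when $N$ is large.
\end{proof}

\subsection{Estimate for the linearized problem}

The curvature of the approximate solution is of the size of a positive power of $t$. The next proposition shows that perturbations nevertheless grow at most polynomially.

\begin{prop}\label{p:linear}
Let $t_0\le t_1<T$. Let $\phi$ and $\pi$ be smooth on $[t_1,T]\times[0,\infty)$ and satisfy
\begin{equation}\label{e:lin}
\phi_{tt}-(\Sigma\phi_s+\pi U)_s=f,\qquad U\cdot\phi_s=0,\qquad\pi(t,0)=0 .
\end{equation}
Assume that $\phi=0$ for large $s$, and that $\phi=\phi_t=0$ at $t=T$. Then, with $\|\cdot\|$ the norm of $L^2(ds)$,
\[
\|\phi_t(t)\|+\|s^{1/2}\phi_s(t)\|\le\int_t^T\tau^C\|f(\tau)\|\,d\tau .
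\]
\end{prop}

\begin{proof}
\emph{Step 1: new unknowns.} In the layer, define the displacement $y$ of the characteristics, and the vectors $\Phi$ and $\zeta$, by
\begin{gather*}
2c\big(\dot y-y\dot J/J\big)=\pi,\qquad y|_{t=T}=0,\\
\Phi=\phi+yU,\qquad\zeta=\dot\Phi-\dot yU=\dot\phi+y\dot U .
\end{gather*}
The constraint in \eqref{e:lin} becomes
\begin{equation}\label{e:lincon}
U\cdot\Phi_\xi=y_\xi .
\end{equation}
Vary $(s,H)$ in the direction $(y,\Phi)$ in the identity \eqref{e:gauge}. At fixed $s$, the variations of $H$ and $\Sigma$ are $\Phi-yU=\phi$ and $2c\dot y-y\Sigma_s=\pi$. So the variation of the left-hand side is $Jf+(yR)_\xi$. Using $B=\ddot H+e-R$, we obtain
\[
J\ddot\Phi-\ddot yn-2\dot y\dot n-2c\dot\Phi_\xi-\dot c\Phi_\xi+y_\xi B=Jf+yR_\xi .
\]
Introduce
\begin{gather*}
Y=2\dot JU+J\dot U,\qquad G=\dot c\Phi_\xi-y_\xi B+yR_\xi+Jf,\\
\Psi=2c\Phi_\xi-J\zeta+yY .
\end{gather*}
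The last equation then takes the two equivalent forms
\begin{gather}
J\dot\zeta=2c\dot\Phi_\xi+\dot yY+G,\label{e:zeta}\\
\dot\Psi=2\dot c\Phi_\xi-\dot J\zeta+y\dot Y-G .\label{e:Psi}
\end{gather}
The quantity $\dot y$ contains $\pi$, and we have no bound for it. Note that it is absent from \eqref{e:Psi}.

\emph{Step 2: notation.} Integrals in $\xi$ are over $[-3,2]$, and $[q]=q|_{\xi=2}-q|_{\xi=-3}$. Put $\|q\|_*^2=\int|q|^2J^{-1}d\xi$. Let ``out'' denote the complement of the layer in $(0,\infty)$, and set
\[
\Q=\int_{\rm out}\big(|\phi_t|^2+\Sigma|\phi_s|^2\big)ds+\|J\zeta\|_*^2+t^2\|\Phi_\xi\|_*^2+\sup_\xi y^2 .
\]
We write $F_1\equiv F_2$ if $F_1-F_2=F_3+\frac d{dt}F_4$ with
\[
|F_3|\lesssim t^{-1}\Q+\|f\|\Q^{1/2},\qquad|F_4|\lesssim t^{-1/2}\Q .
\]
By \eqref{e:struct} we have $\|J\|_*\lesssim t^{1/2}$ and $|Y|+t|\dot Y|\lesssim J/t$. Together with \eqref{e:B}, \eqref{e:lincon} and \eqref{e:Psi}, this gives
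\begin{gather}
\int|y_\xi|\,d\xi\le\int|\Phi_\xi|\,d\xi\lesssim t^{-1/2}\Q^{1/2},\qquad\|yY\|_*\lesssim t^{-1/2}\Q^{1/2},\label{e:thin}\\
\|\Psi\|_*\lesssim\Q^{1/2},\qquad\|G\|_*+\|\dot\Psi\|_*\lesssim t^{-1}\Q^{1/2}+\|f\| .\label{e:good}
\end{gather}
In particular, $\frac d{dt}\|\Psi\|_*^2\equiv0$.

\emph{Step 3: outside the layer.} There $U=e$, so $\phi\cdot e$ does not depend on $s$. It vanishes above the layer and equals some $\gamma(t)$ below it. Let $s_-=s(t,-3)\simeq t^2$. Then $|\dot\gamma|\lesssim t^{-1}\Q^{1/2}$. The vertical component of \eqref{e:lin} gives
\begin{equation}\label{e:tail}
\pi(t,s_-)=s_-\ddot\gamma-\int_0^{s_-}f\cdot e\,ds,\qquad\Big|\int_0^{s_-}f\cdot e\,ds\Big|\lesssim t\|f\| .
\end{equation}
Put $\mu=t^{-1}(2cy-s\dot\gamma)|_{\xi=-3}$. By \eqref{e:tail} and the definition of $y$, the terms with $\dot y$ and $\ddot\gamma$ cancel in $\dot\mu$. Thus $|\dot\mu|\lesssim t^{-1}\Q^{1/2}+\|f\|$, and $\frac d{dt}\mu^2\equiv0$.

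Next, let
\[
\mathcal E_{\rm out}=\tfrac12s_-\dot\gamma^2+\int_{\rm out}\big(|\phi_t^\perp|^2+\Sigma|\phi_s|^2\big)ds .
\]
The edges of the layer move with speed $c=\Sigma^{1/2}$. On them $\zeta=\phi_t+c\phi_s$, and $e\cdot\zeta$ equals $0$ at the top and $\dot\gamma$ at the bottom. We have $|\Sigma_t|\lesssim\Sigma/t$ by \eqref{e:A}, and $c\dot\gamma^2+|y\dot\gamma|\lesssim\Q/t$. So the energy identity for $\phi^\perp$ and \eqref{e:tail} yield
\begin{equation}\label{e:out}
\frac{d}{dt}\mathcal E_{\rm out}\equiv-\big[c|\zeta^\perp|^2+\pi\,e\cdot\zeta\big]\equiv-\big[c\,(|\zeta|^2+2\dot y\,U\cdot\zeta)\big].
\end{equation}

\emph{Step 4: inside the layer.} Differentiating \eqref{e:lincon} gives $U\cdot\dot\Phi_\xi=\dot y_\xi-\dot U\cdot\Phi_\xi$. Therefore
\[
2\zeta\cdot\dot\Phi_\xi=\big(|\dot\Phi|^2-\dot y^2\big)_\xi+2\dot y\,\dot U\cdot\Phi_\xi,\qquad|\dot\Phi|^2-\dot y^2=|\zeta|^2+2\dot y\,U\cdot\zeta .
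\]
Multiply \eqref{e:zeta} by $\zeta$ and integrate by parts, using $c_\xi=\dot J$. The boundary term cancels \eqref{e:out}. The term $-2\dot J\dot y\,U\cdot\zeta$ cancels the tangential part of $\dot y\,Y\cdot\zeta$. For $\mathcal E_0=\mathcal E_{\rm out}+\frac12\|J\zeta\|_*^2$ we are left with
\begin{equation}\label{e:left}
\frac{d}{dt}\mathcal E_0\equiv\int\dot y\,\dot U\cdot(2c\Phi_\xi+J\zeta)\,d\xi=\int\dot y\,\dot U\cdot(4c\Phi_\xi-\Psi+yY)\,d\xi .
\end{equation}
In the last two terms we move the time derivative off $y$. Since $\|J\dot U\|_*+t\|J\ddot U\|_*\lesssim t^{-1/2}$, estimates \eqref{e:thin} and \eqref{e:good} give
\[
\int\dot y\,\dot U\cdot\Psi\,d\xi\equiv0,\qquad\int y\dot y\,\dot U\cdot Y\,d\xi\equiv0 .
\]
For the first term, \eqref{e:B} and \eqref{e:lincon} give
\begin{equation}\label{e:first}
\int2c\dot y\,\dot U\cdot\Phi_\xi\,d\xi=\int\dot y\,B\cdot\Phi_\xi\,d\xi-\int\dot y\,y_\xi\,B\cdot U\,d\xi .
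\end{equation}
Integrating by parts in $t$, with the help of \eqref{e:thin}, and then in $\xi$, we find
\begin{align*}
\int\dot y\,B\cdot\Phi_\xi\,d\xi&\equiv-\int y\,B\cdot\dot\Phi_\xi\,d\xi\\
&=\int(y_\xi B+yB_\xi)\cdot(\zeta+\dot yU)\,d\xi-\big[y\,B\cdot(\zeta+\dot yU)\big].
\end{align*}
The term $\int\dot y\,y_\xi\,B\cdot U$ cancels the last term of \eqref{e:first}. The remaining terms are all $\equiv0$:
\begin{itemize}
\item[--] The integral $\int(y_\xi B+yB_\xi)\cdot\zeta$ is $\lesssim\Q/t$ by \eqref{e:B}.
\item[--] At the edges $\dot U=0$, so $B$ is vertical there. Hence $|[y\,B\cdot\zeta]|\lesssim|y\dot\gamma|\lesssim\Q/t$.
\item[--] In $\int y\dot y\,B_\xi\cdot U$ and $[y\dot y\,B\cdot e]$ we write $y\dot y=\frac12\partial_t(y^2)$. By \eqref{e:B} and \eqref{e:thin}, both $\int y^2B_\xi\cdot U$ and $[y^2B\cdot e]=\int(y^2B\cdot e)_\xi$ are $\lesssim t^{-1/2}\Q$. The terms in which $\partial_t$ falls on $B$ or $U$ are $\lesssim\Q/t$.
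\end{itemize}
Thus $\frac d{dt}\mathcal E_0\equiv0$.

\emph{Step 5: conclusion.} Let $\mathcal E_1=\mathcal E_0+\|\Psi\|_*^2+\mu^2$, so that $\mathcal E_1\lesssim\Q$. The definitions of $\Psi$ and $\mu$, together with \eqref{e:thin}, give
\[
t\|\Phi_\xi\|_*+\sup|y|\lesssim\mathcal E_1^{1/2}+t^{-1/2}\Q^{1/2}.
\]
So $\mathcal E_1\simeq\Q$ when $t_0$ is large. We have shown that $\frac d{dt}\mathcal E_1\equiv0$. Subtracting the corresponding term $F_4$, we get $\mathcal E\simeq\Q$ with
\[
|\dot{\mathcal E}|\lesssim t^{-1}\mathcal E+\|f\|\mathcal E^{1/2},\qquad\mathcal E(T)=0 .
\]
By Gr\"onwall's lemma, $\Q^{1/2}(t)\lesssim\int_t^T(\tau/t)^C\|f\|\,d\tau$. Finally, in the layer
\[
J\phi_s=\Phi_\xi-(yU)_\xi,\qquad\phi_t=\zeta-y\dot U-c\phi_s,
\]
and $U$ is tame. So $\|\phi_t\|+\|s^{1/2}\phi_s\|\le t^C\Q^{1/2}$.
\end{proof}

\section{Existence of large global solutions}

\subsection{Main theorem}

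\begin{thm}\label{t:main}
Let $d\ge2$ and $k\ge4$. Let $\Theta:\R\to S^{d-1}$ be smooth and equal to $e$ outside $(0,1)$. There are $h_0$ and $C_0$ such that, for every $h\ge h_0$, problem \eqref{e:string}, \eqref{e:bc} has a regular solution on $[0,\infty)$ with
\begin{equation}\label{e:shape}
\sup_{s\ge0}|\eta_s(0,s)-\Theta(s-h)|\le C_0h^{-1/5}.
\end{equation}
Its tension is positive for $s>0$, and $\sigma/s\to1$ uniformly as $t\to\infty$. Moreover:

\emph{(i)} If $\Theta$ omits the value $-e$, then the solution scatters. All admissible data in an $\HH^k$-neighbourhood of its data generate global solutions which scatter.

\emph{(ii)} If $\Theta(\xi_*)=-e$ for some $\xi_*$, then
\[
\liminf_{t\to\infty}t^{-1}\|\eta_t(t)\|_\infty>0,\qquad\liminf_{t\to\infty}t^{-2}\|\eta_{ss}(t)\|_\infty>0 .
\]
If in addition $\Theta'(\xi_*)\ne0$, then $t^{-2}$ can be replaced by $t^{-7/2}$.
\end{thm}

\begin{proof}
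We first work on $[t_0,\infty)$, with the approximate solution of Section \ref{s:app} and $N=2\Gamma$. The integer $\Gamma$ is chosen in Step 3; no constant $C$ depends on it.

For $T>t_0$, solve \eqref{e:sys} backwards from the data $(U,U_t)$ at time $T$, and choose $\eta$ with $(\eta,\eta_t)=(H,H_t)$ at time $T$. The solution is smooth, and $\eta=H=se$ for large $s$ by Theorem \ref{t:local}. Put $w=u-U$, $b=a-A$, and
\[
\varepsilon_j(t)=\|\partial w(t)\|_{H^j},\qquad j=-1,\ k-1,\ k .
\]
Suppose that on some interval $[t_1,T]\subset[t_0,T]$ the solution exists and
\begin{equation}\label{e:boot}
\varepsilon_k(t)\le t^{-\Gamma}.
\end{equation}
We will improve this bound.

\emph{Step 1: high derivatives.} The function $F=R_s=U_{tt}-\Delta(AU)$ is negligible and supported in $r\lesssim t$. Multiplying it by $U$ gives $-\Delta A+|\nabla U|^2A=|U_t|^2+F\cdot U$. Hence
\begin{gather}
(-\Delta+|\nabla u|^2)b=|u_t|^2-|U_t|^2-A(|\nabla u|^2-|\nabla U|^2)-F\cdot U,\label{e:b}\\
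w_{tt}-a\Delta w-2\nabla a\cdot\nabla w=b\Delta U+2\nabla b\cdot\nabla U+(\Delta A)w+(\Delta b)u-F .\label{e:w}
\end{gather}
Lemma \ref{l:ell} and \eqref{e:b} give
\begin{equation}\label{e:bj}
|b|_{j+1}\le t^C(\varepsilon_j+t^{-N}),\qquad j=k-1,k .
\end{equation}
From \eqref{e:w}, and then from Lemma \ref{l:ell} applied to the time derivative of \eqref{e:b}, we get
\begin{equation}\label{e:wtt}
\|w_{tt}\|_{H^{k-1}}+\|b_t\|_\infty\le t^C(\varepsilon_k+t^{-N}).
\end{equation}
If $\Gamma$ is large, \eqref{e:A} now shows that $\frac12\le a\le2$, $|\partial a|\lesssim t^{-1}$ and $|a|_{k+1}\le t^C$.

Let $E_w=\sum_{|\gamma|\le k}\int(|\nabla^\gamma w_t|^2+a|\nabla\nabla^\gamma w|^2)\,dx\simeq\varepsilon_k^2$. Apply $\nabla^\gamma$ to \eqref{e:w} and multiply by $\nabla^\gamma w_t$. The terms in which $a$ is differentiated once contribute at most $Ct^{-1}\varepsilon_k^2$ to $E_w'$. By \eqref{e:bj}, every other source term has $L^2$-norm at most $t^C(\varepsilon_{k-1}+t^{-N})$, except $u\,\nabla^\gamma\Delta b$ with $|\gamma|=k$. For that term, differentiate the identity $u\cdot w_t=-w\cdot U_t$ to get $\|u\cdot\nabla^\gamma w_t\|_2\le t^C\varepsilon_{k-1}$, and use \eqref{e:bj} with $j=k$. Altogether,
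\[
|E_w'|\lesssim t^{-1}\varepsilon_k^2+t^C(\varepsilon_{k-1}+t^{-N})\varepsilon_k .
\]
By interpolation, $t^C\varepsilon_{k-1}\le t^{-1}\varepsilon_k+t^{C'}\varepsilon_{-1}$, where $C'$ depends only on $C$ and $k$. Gr\"onwall's lemma gives
\begin{equation}\label{e:high}
\varepsilon_k(t)\le\int_t^T\tau^C\big(\varepsilon_{-1}(\tau)+\tau^{-N}\big)\,d\tau .
\end{equation}

\emph{Step 2: the low norm.} Since $|u|=|U|=1$, we have $U\cdot w=-\frac12|w|^2$. Put
\[
\nu=-\tfrac12\int_s^\infty|w|^2U\,ds',\qquad\phi=\eta-H+\nu,\qquad\pi=sb+\Sigma\,U\cdot w .
\]
Then $\phi_s=w-(U\cdot w)U$, and $(\phi,\pi)$ satisfies the hypotheses of Proposition \ref{p:linear} with
\[
f=(sbw)_s+\nu_{tt}-R .
\]
Hardy's inequalities in $\R^4$ and on the half-line give
\begin{equation}\label{e:hardy}
\|(sq)_s\|_{L^2(ds)}\lesssim\|\nabla q\|_2,\qquad\Big\|\int_s^\infty q\,ds'\Big\|_{L^2(ds)}\lesssim\|rq\|_2 .
\end{equation}
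By \eqref{e:radial}, $\|rw\|_\infty+\|rw_t\|_\infty\lesssim\varepsilon_k$. Using also \eqref{e:bj}, \eqref{e:wtt} and $\|w\|_4\lesssim\varepsilon_k$, we obtain
\[
\|f\|_{L^2(ds)}+\|\nu_t\|_{L^2(ds)}+\|s^{1/2}\nu_s\|_{L^2(ds)}\le t^C(\varepsilon_k^2+t^{-N})\le2t^{C-2\Gamma}.
\]
For large $\Gamma$, Proposition \ref{p:linear} therefore gives
\[
\|(\eta-H)_t\|_{L^2(ds)}+\|s^{1/2}w\|_{L^2(ds)}\le t^{C-2\Gamma}.
\]
The second term is comparable to $\|w\|_2$. The first one controls $\|w_t\|_{H^{-1}}$. Indeed, for a radial test function $q$,
\[
\int w_t\,q\,dx=-16\pi^2\int_0^\infty(\eta-H)_t\,(sq)_s\,ds,
\]
and \eqref{e:hardy} applies. Thus $\varepsilon_{-1}\le t^{C-2\Gamma}$.

\emph{Step 3: the global solution.} By \eqref{e:high}, $\varepsilon_k\le t^{C-2\Gamma}$, with $C$ independent of $\Gamma$. Fix $\Gamma>C+1$, large enough for all the preceding steps. This improves \eqref{e:boot}. By continuity, the solution exists on all of $[t_0,T]$ and satisfies \eqref{e:boot} there.

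Let $T\to\infty$. On compact time intervals, \eqref{e:boot}, \eqref{e:bj} and \eqref{e:wtt} bound $(u-e,u_t)$ in $\HH^k$, $u_{tt}$ in $H^{k-1}$, $|a|_{k+1}$, and $\|a_t\|_\infty$, uniformly in $T$. Along a subsequence, $u$, $\partial u$ and $a$ converge locally uniformly. The limit solves \eqref{e:sys}, and has $|u|=1$ and $a-1\in\dot H^1$. It belongs to $L^\infty_{\rm loc}\HH^k$, so it is a regular solution by the uniqueness proved in Theorem \ref{t:local}. It satisfies
\begin{equation}\label{e:final}
\|\partial(u-U)\|_{H^k}\le t^{-\Gamma},\qquad\|a-A\|_\infty\le t^{-1}\qquad(t\ge t_0).
\end{equation}
Together with \eqref{e:A}, this proves the assertions about the tension. Together with \eqref{e:relative}, it gives
\begin{equation}\label{e:asym}
u(t,s(t,\xi))=n^\circ/\JJ+O(t^{-1}),\qquad-4\le\xi\le3 .
\end{equation}

\emph{Step 4: the initial shape.} Let $t=t_0$. For $0\le\xi\le1$, \eqref{e:data} and \eqref{e:model} give $n^\circ=t_0^{-3}\Theta(\xi)$, and hence $J=t_0^{-3}(1+O(t_0^{-1}))$. For other $\xi$ they give $n^\circ/\JJ=e+O(t_0^{-3/2})$. With $s_0=s(t_0,0)$, it follows that
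\[
u(t_0,s)=\Theta\big(t_0^3(s-s_0)\big)+O(t_0^{-1})\qquad\text{for all }s\ge0 .
\]
Problem \eqref{e:string}, \eqref{e:bc} is invariant under
\[
(\eta,\sigma)(t,s)\mapsto\lambda\,(\eta,\sigma)(t_0+\lambda^{-1/2}t,\ s/\lambda).
\]
Taking $\lambda=t_0^3$, we obtain \eqref{e:shape} with $h=t_0^3s_0$. This number depends continuously on $t_0$ and is asymptotic to $t_0^5/4$, so it takes all large values. Assertions (i) and (ii) are invariant under the scaling. We prove them before rescaling, and from here on constants may depend on $t_0$ and $\Theta$.

\emph{Step 5: proof of} (i). If $\Theta$ omits $-e$, then $P_0'$ has a positive lower bound. For large $t$ we then have $J\simeq t$, and $U-e$ is $O(t^{-3/2})$ together with its derivatives in $(t,\xi)$. The function $r=2s^{1/2}$ satisfies $r_\xi\simeq1$, and $r-t$ is bounded together with its derivatives of order up to $k+1$. So $U-e$ is supported in a shell $|r-t|\lesssim1$, and
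\[
\|\partial U\|_{H^k}\lesssim1,\qquad W[U]\lesssim t^{-3/4}.
\]
By \eqref{e:final}, the same bounds hold for $u$. Proposition \ref{p:crit}(ii) shows that $u$ scatters, and Theorem \ref{t:open}(ii) gives the neighbourhood.

\emph{Step 6: proof of} (ii). At $\xi_*$ we have $n^\circ/\JJ=-e$, and at $\xi=1$ we have $n^\circ/\JJ=e$. Let $\xi_1(t)$ be the first point after $\xi_*$ at which $tP_0'=t^{-2}M_0'$, so that $n^\circ\cdot e=0$ there. By \eqref{e:asym}, for large $t$ the values of $u$ at $\xi_*$ and at $\xi_1$ differ by at least $1$. Between these points $J\lesssim t^{-2}$. Hence
\[
\|u_s(t)\|_\infty\gtrsim t^2/(\xi_1-\xi_*)\ge t^2 .
\]
If $\Theta'(\xi_*)\ne0$, then $1+\vartheta=\frac12|\Theta+e|^2\simeq(\xi-\xi_*)^2$ near $\xi_*$. So $\xi_1-\xi_*\lesssim t^{-3/2}$, and $\|u_s\|_\infty\gtrsim t^{7/2}$.

Finally, $H_t=\dot H-cU$, and $\dot H$ varies by at most $\int|\dot n|\,d\xi\lesssim1$ across the layer. Since $(\eta_t-H_t)_s=u_t-U_t$, \eqref{e:final} shows that $\eta_t-H_t$ also varies by a bounded amount there. So the velocities at $\xi_*$ and at $\xi=1$ differ by $2c\,e$ up to a bounded error, and $c\simeq t$.
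\end{proof}

\subsection{Examples}

Formula \eqref{e:asym} describes the pulse at all times. Before rescaling, and with $\kappa=t/t_0$, the tangent on the characteristic labelled by $\xi\in[0,1]$ is
\[
u=\frac{\big(\kappa^3(1+\vartheta)-(1-\vartheta)\big)e+2\kappa^{3/2}\Theta^\perp}{\kappa^3(1+\vartheta)+(1-\vartheta)}+O(t^{-1}).
\]
The main term is the image of $\Theta(\xi)$ under a conformal map of the sphere. In stereographic projection from $-e$, this map is multiplication by $\kappa^{-3/2}$. It attracts every direction to $e$ except $-e$, which explains the alternative in Theorem \ref{t:main}.

For $d\ge3$, a generic $\Theta$ misses $-e$. Part (i) thus gives open sets of global scattering solutions near arbitrarily complicated shapes, including knots of every type when $d=3$. These open sets contain smooth data which are trivial for large $s$, and hence give $C^\infty$ solutions. The model ignores self-contact, and a knot is eventually undone by the crossing of its strands.

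For $d=2$, let $\Theta$ make one full turn at a non-zero rate. It must pass through $-e$, so part (ii) applies. The loop climbs forever, and it tightens with curvature at least of order $t^{7/2}$. The solution nevertheless remains classical at every finite time, in contrast with the collapse observed for closed strings in \cite{TZN}.

\begin{rem}
We do not know whether the solutions in part (ii) are stable, or whether the error in \eqref{e:shape} can be removed by a suitable choice of the initial velocity. The global results above also rely on the escape of waves to infinity. They do not settle the long-time behaviour of a finite whip, where the waves return from the fixed end.
\end{rem}

\end{document}
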